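\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\title{\bfseries Below the Cube Root:\\ Exact Distance Labels for Triangulations via Path Hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketit\begin{abstract}
A distance labeling scheme gives each node of a graph a bit string, so that the distance between two nodes can be computed from their two strings alone. For unweighted planar graphs, the optimal label size was very recently shown to be $\widetilde\Theta(n^{1/3})$, by Alstrup and Jensen and by Rotbart and Adjiashvili. The known hard instances have long faces, which leaves open the case of triangulations and other meshes.

We determine the exponent in this case. Triangulations of the plane, or of any fixed orientable surface, admit exact labels of $\widetilde O(n^{1/4})$ bits, and $\Omega(n^{1/4})$ bits are needed already in the plane. For plane graphs with faces of length at most $F\le n^{1/3}$, the optimal size is $\widetilde\Theta((nF)^{1/4})$. The upper bounds follow from a result on a structural parameter: planar graphs of \emph{tree-length} $\lambda$ have labels of $\widetilde O(\sqrt\lambda)$ bits, whatever their diameter. The main step is to show that such graphs have balanced separators made of six shortest paths, each of length $O(\lambda)$.
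\end{abstract}

\section{Introduction}

How much must a node of a planar network store, if distances are to be recovered without access to the network? Gavoille et al.~\cite{GPPR} showed that for unweighted planar graphs on $n$ nodes, the answer lies between $\Omega(n^{1/3})$ and $O(\sqrt n\log n)$ bits. The gap in the exponent lasted until December 2026, when Alstrup and Jensen~\cite{AJ} and, independently, Rotbart and Adjiashvili~\cite{RA} gave labels of $\widetilde O(n^{1/3})$ bits. Here and below, a tilde hides factors polylogarithmic in $n$.

The lower bound comes from a weighted grid whose edges are replaced by long paths, so that its faces have length about $n^{1/3}$. It does not apply to triangulations or to other graphs with short faces. For these graphs, the best upper bound we know of is nevertheless the general one. The bottleneck is that the schemes of~\cite{AJ,RA} serve distant pairs by storing distances to about $n^{1/3}$ individual landmarks. A triangulation may have diameter $\Theta(n)$, so distant pairs cannot be ignored.

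We remove the landmarks by using only \emph{path hubs}. For a shortest path $Q$, let
\begin{equation}\label{eq:delta}
\delta_Q(u,v):=\min_{q\in Q}\big(d(u,q)+d(q,v)\big).
\end{equation}
This value is at least $d(u,v)$, with equality when some shortest $u$--$v$ path meets $Q$. A theorem on words from~\cite{AJ,RA} implies that, in a planar graph, $\delta_Q$ can be encoded using about $\sqrt{|Q|}$ bits per node. It is therefore enough to find hubs which are shortest paths and which are also short. The classical separators have one property or the other. Fundamental cycles~\cite{LT,Thorup} are made of shortest paths, but may be as long as the diameter. Miller's cycles~\cite{Miller} are short, but a shortest path may cross them many times. We obtain both properties together, by pruning the long branches of a fundamental cycle and closing off each pruned branch with a short loop of two shortest paths.

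\subsection{Results and Organization of the Paper}

Section~\ref{sec:hubs} shows that any shortest path of length $k$ in a planar graph can serve as a hub at a cost of $\widetilde O(\sqrt k)$ bits per node. Here we use the theorem of~\cite{AJ,RA} as a black box.

In Section~\ref{sec:sep}, we prove that a planar graph of tree-length $\lambda$ has balanced separators consisting of six shortest paths of length at most $8\lambda$ (Theorem~\ref{thm:sep}). This gives exact labels of $\widetilde O(\sqrt\lambda)$ bits (Theorem~\ref{thm:labels}). The earlier bounds we know of in this direction are $\widetilde O(\lambda)$, through treewidth~\cite{GPPR,DiG}, and $\widetilde O(\sqrt D)$ for diameter $D\ge\lambda$, which is implicit in~\cite{AJ,RA}.

Section~\ref{sec:tri} applies this to plane graphs with faces of length at most $F$. They have labels of $\widetilde O((nF)^{1/4})$ bits, and of $\widetilde O(\sqrt{Ft})$ bits if their treewidth is $t$ (Corollaries~\ref{cor:faces} and~\ref{cor:tw}). In particular, the bound for triangulations drops from $\widetilde O(n^{1/3})$ to $\widetilde O(n^{1/4})$. Section~\ref{sec:lower} gives lower bounds which match, up to polylogarithmic factors, our bounds in terms of $\lambda$, in terms of $nF$, and, for triangulations, in terms of $t$ (Theorem~\ref{thm:lower}).

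Section~\ref{sec:surf} extends the $\widetilde O((nF)^{1/4})$ bound to every fixed orientable surface, and Section~\ref{sec:concl} concludes.

\subsection{Other Related Work}

\paragraph{Planar Distance Labels.}
Gawrychowski and Uzna\'nski~\cite{GU} removed the logarithm from the upper bound of~\cite{GPPR}. Rotbart and Weimann~\cite{RW} obtained $\widetilde O(n^{1/3})$ bits for the nodes of one face, building on Abboud et al.~\cite{AGMW}. The general bounds of~\cite{AJ} and~\cite{RA} are $O(n^{1/3}\log^{12}n)$ and $O(n^{1/3}\log^8n)$, and~\cite{AJ} also announces $O(n^{1/3})$. Labels based on single-node hubs were studied by Cohen et al.~\cite{CHKZ}.

\paragraph{Triangulations.}
Chepoi et al.~\cite{CDV} gave labels of $O(\log^2n)$ bits for plane triangulations whose inner nodes have degree at least six. For the related problem of shortest-path routing, Abraham et al.~\cite{AGM} proved that a polynomial lower bound persists in triangulations.

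\paragraph{Tree-length.}
This parameter is due to Dourisboure and Gavoille~\cite{DG}. Dieng and Gavoille~\cite{DiG} showed that the treewidth of a planar graph is $O(\lambda)$. Coudert et al.~\cite{CDN} proved a converse for graphs whose cycle space is generated by short cycles.

\subsection{Notation and Parameters}

Unless stated otherwise, graphs are simple, connected, undirected and unweighted, with $n\ge3$ nodes. We write $d_G$, or just $d$, for distance in $G$. The length of a face is the length of its boundary walk. A triangulation is an embedded graph whose faces all have length three.

The \emph{tree-length} of $G$ is the least $\lambda$ for which $G$ has a tree decomposition in which any two nodes of a bag are at distance at most $\lambda$ in $G$. Given a root $z$, the \emph{depth} of a node is its distance from $z$. A \emph{cluster} at depth $r$ is the set of nodes of depth exactly $r$ in one component of the subgraph induced by the nodes of depth at least $r$. The diameter of a cluster is measured in $G$.

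\begin{fact}[\cite{DG}]\label{fact:cluster}
For any root, the largest diameter $\Delta$ of a cluster satisfies $\Delta/3\le\lambda\le\Delta+1$.
\end{fact}

For a non-empty set $W\subseteq V(G)$, we say that a node set $S$ \emph{splits} $W$ if every component of $G-S$ contains at most $\frac23|W|$ nodes of $W$. It is standard that every tree decomposition has a bag which splits $W$. We also use the fundamental cycle lemma in the following form.

\begin{fact}[{\cite[Lemma 2]{LT}, see also~\cite{Thorup}}]\label{fact:LT}
Let $T$ be a rooted spanning tree of a planar graph. For every non-empty node set $W$, there are two paths of $T$ starting at the root whose union splits $W$.
\end{fact}

\section{Shortest Paths as Hubs}\label{sec:hubs}

We first recall the results we need on distance patterns along a face, and then apply them to an arbitrary shortest path.

\subsection{Distance Patterns}

A family $X\subseteq\{-1,1\}^k$ is \emph{admissible} if, for all $x,x'\in X$, the sequence $x-x'$ changes sign at most twice once its zeros are deleted. For $x,y\in\{-1,1\}^k$, put
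\[
M(x,y):=\min_{0\le i\le k}\ \sum_{j=1}^{i}(x_j+y_j).
\]

\begin{fact}[{\cite[Theorem 2.3]{AJ}, \cite[Theorem 2.1 and Lemma 4.3]{RA}}]\label{fact:words}
For any admissible families $X,Y\subseteq\{-1,1\}^k$, the members of $X$ and the members of $Y$ can be given labels of $O(\sqrt k\log^{11}(k+2))$ bits, from which a fixed decoder computes $M(x,y)$ for all $x\in X$ and $y\in Y$.
\end{fact}

In a bipartite graph, the distances from a node to the two ends of an edge differ by exactly one. The \emph{pattern} of $u$ along a path $q_0,\dots,q_k$ is the vector $(d(u,q_j)-d(u,q_{j-1}))_{j=1}^k\in\{-1,1\}^k$. The next lemma goes back to Li and Parter~\cite{LP} and is used in~\cite{AJ,RA}. We include the proof.

\begin{lemma}\label{lem:adm}
Let a face of a bipartite plane graph be bounded by a simple cycle. The patterns of all nodes along a fixed subpath of this cycle form an admissible family.
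\end{lemma}

\begin{proof}
Suppose that the difference of the patterns of $u$ and $v$ changes sign three times. This difference is the sequence of increments of $\varphi=d(u,\cdot)-d(v,\cdot)$. After exchanging $u$ and $v$ if necessary, there are nodes $p_0,\dots,p_4$, in this order along the path, with
\[
\varphi(p_0)<\varphi(p_1)>\varphi(p_2)<\varphi(p_3)>\varphi(p_4).
\]
By symmetry, assume that $m:=\varphi(p_1)\le\varphi(p_3)$. The function $\varphi$ does not increase along a shortest path towards $u$, and does not decrease along a shortest path towards $v$. Hence the disjoint sets $\{\varphi<m\}$ and $\{\varphi\ge m\}$ are both connected. The first contains $p_0,p_2$ and the second contains $p_1,p_3$. Since these pairs alternate around a face, this contradicts planarity.
\end{proof}

\subsection{The Cost of a Path Hub}

A shortest path need not lie on a face. It can be put on one by the classical operation of cutting the graph open along it~\cite{IS}.

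\begin{proposition}\label{pro:hub}
Let $Q$ be a shortest path of length $k$ in a planar graph $G$. The nodes of $G$ can be given labels of $O(\sqrt k\log^{11}(k+2)+\log n)$ bits, from which a fixed decoder computes $\delta_Q(u,v)$ for all $u,v$.
\end{proposition}

\begin{proof}
If $k=0$, each node stores one distance. Otherwise, subdivide every edge once. The graph becomes bipartite, and $\delta_Q(u,v)$ doubles for original nodes $u,v$, because a $u$--$v$ walk through a new node of $Q$ also visits an original node of $Q$. We keep the names $G$ and $Q=(q_0,\dots,q_{2k})$.

Fix a plane embedding. Replace $Q$ by two copies $Q^0,Q^1$ which share their endpoints and bound a new face, and attach each remaining edge at an inner node of $Q$ to the copy on its own side. The resulting plane graph $H$ is connected. It maps homomorphically onto $G$, so it is bipartite and its distances are at least the corresponding distances in $G$. For each node $u$ of $G$, fix a copy $\hat u$ in $H$.

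Consider a shortest path in $G$ from $u$ to $q_i$, and let $q_j$ be its first node on $Q$. The part up to $q_j$ gives a path in $H$ from $\hat u$ to a copy $q_j^a$. Continue along $Q^a$ to $q_i^a$. This takes $|i-j|=d_G(q_j,q_i)$ steps, since $Q$ is a shortest path. Therefore
\[
d_G(u,q_i)=\min_{a\in\{0,1\}}d_H(\hat u,q_i^a).
\]
Writing $x_u^a$ for the pattern of $\hat u$ along $Q^a$ in $H$, we obtain from~\eqref{eq:delta}:
\[
\delta_Q(u,v)=d_H(\hat u,q_0)+d_H(\hat v,q_0)+\min_{a,b\in\{0,1\}}M(x_u^a,x_v^b).
\]
By Lemma~\ref{lem:adm}, both families $\{x_u^a\}_u$ are admissible. Apply Fact~\ref{fact:words} to each of the four ordered pairs of families. Node $u$ stores $d_H(\hat u,q_0)$ and the eight resulting labels of its patterns.
\end{proof}

\section{Distance Labeling using Short Path Hubs}\label{sec:sep}

Throughout this section, $G$ is a plane graph of tree-length $\lambda\ge1$.

\subsection{Closing Off a Long Branch}

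Fix a root $z$, and let $B$ be the set of nodes of depth at most $\lambda$. For a shortest path $P$ starting at $z$, the \emph{head} of $P$ consists of its nodes of depth at most $7\lambda+1$. The remaining nodes form its \emph{tail}.

\begin{lemma}\label{lem:cap}
If the tail of $P$ is non-empty, there are two shortest paths of $G$, each of length at most $3\lambda$, whose union meets every path from $B$ to the tail.
\end{lemma}

\begin{proof}
Let $a$ be the last node of $P$, and put $r=4\lambda+1$. Let $Z$ be the cluster at depth $r$ which meets $P$, and let $U$ be the component of $G-Z$ containing $a$. All nodes of $U$ have depth greater than $r$.

Choose $y\in Z$ and a shortest-path tree $T_y$ of $G$ rooted at $y$. By Fact~\ref{fact:cluster}, the paths of $T_y$ from $y$ to nodes of $Z$ have length at most $3\lambda$. Their nodes thus have depth between $\lambda+1$ and $7\lambda+1$, so these paths avoid both $B$ and the tail. We will select two of them.

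\smallskip\noindent\emph{A boundary around $U$.}
Insert a new node in each face of $G$, and join it by a new edge to every corner of that face. In the resulting plane multigraph, each face is a triangle formed by one edge of $G$ and two new edges. Let $\Phi$ be the set of triangles whose edge of $G$ has an endpoint in $U$. Let $\partial\Phi$ be the set of edges with a triangle of $\Phi$ on exactly one side. Every node has even degree in $\partial\Phi$.

No edge of $G$ belongs to $\partial\Phi$. Suppose that the new edge at a corner of node $p$ does. Then exactly one of the two edges of $G$ forming this corner has an endpoint in $U$. So $p$ is outside $U$ and has a neighbor in $U$, which gives $p\in Z$. By pairing the edges of $\partial\Phi$ at each new node, we partition $\partial\Phi$ into two-edge walks $p_i f_i q_i$, where $f_i$ is a new node and $p_i,q_i\in Z$.

\smallskip\noindent\emph{Selecting one loop.}
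Close the walk $p_if_iq_i$ with the path of $T_y$ between $q_i$ and $p_i$, which is trivial if $p_i=q_i$. This gives a simple closed curve $\gamma_i$. Adding edge sets modulo two, $\partial\Phi+\sum_i\gamma_i$ has all degrees even and is contained in the tree $T_y$. It is therefore empty, and $\partial\Phi=\sum_i\gamma_i$.

Take a triangle whose edge of $G$ is incident with $a$, and one whose edge of $G$ is incident with $z$. The first is in $\Phi$ and the second is not. A dual path between them crosses $\partial\Phi$ an odd number of times, and hence crosses some $\gamma_i$ an odd number of times. Neither $a$ nor $z$ lies on $\gamma_i$, so they lie on opposite sides of it.

The set $B$ and the tail are connected and avoid $\gamma_i$, so they too lie on opposite sides. Every path of $G$ between them must visit a node of $G$ on $\gamma_i$. All such nodes belong to the two paths of $T_y$ from $y$ to $p_i$ and to $q_i$.
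\end{proof}

\subsection{Separators Made of Short Shortest Paths}

\begin{theorem}\label{thm:sep}
Let $G$ be a planar graph of tree-length $\lambda$. Every non-empty set $W\subseteq V(G)$ is split by a union of at most six shortest paths of $G$, each of length at most $8\lambda$.
\end{theorem}

\begin{proof}
In a tree decomposition witnessing the tree-length, choose a bag which splits $W$. It is non-empty because $G$ is connected. Take the root $z$ in this bag. The set $B$ contains the bag, so $B$ splits $W$.

Apply Fact~\ref{fact:LT} to a shortest-path tree rooted at $z$. This gives shortest paths $P_1,P_2$ from $z$ whose union also splits $W$. Let $S$ consist of the heads of $P_1$ and $P_2$, together with the two paths given by Lemma~\ref{lem:cap} for each non-empty tail. These are at most six shortest paths, each of length at most $7\lambda+1\le8\lambda$.

Let $K$ be a component of $G-S$. If $K$ avoids $B$, it lies within a component of $G-B$. If $K$ meets $B$, then by Lemma~\ref{lem:cap} it avoids both tails. It also avoids both heads, so it lies within a component of $G-(P_1\cup P_2)$. In either case, $|K\cap W|\le\frac23|W|$.
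\end{proof}

\subsection{Construction of the Labels}

We build a rooted tree of node sets, starting from $W=V(G)$. For a set $W$, let $S_W$ be the separator from Theorem~\ref{thm:sep}. The children of $W$ are the non-empty sets $W\cap K$, where $K$ ranges over the components of $G-S_W$. The theorem is always applied to the whole graph $G$, so distances and tree-length stay the same throughout the recursion.

The children of $W$ are disjoint and have size at most $\frac23|W|$. Each node $u$ therefore belongs to a chain of $O(\log n)$ sets. For each set $W$ of its chain and each path $Q$ forming $S_W$, node $u$ stores an $O(\log n)$-bit name of $Q$ and its label for $Q$ from Proposition~\ref{pro:hub}. Given the labels of $u$ and $v$, the decoder returns the least value of $\delta_Q(u,v)$ over the paths $Q$ named in both.

\paragraph{Proof of Correctness.}
No candidate is smaller than $d(u,v)$. Let $W$ be the deepest set containing both $u$ and $v$. No component of $G-S_W$ contains both nodes, as otherwise a child of $W$ would. A shortest $u$--$v$ path thus meets one of the paths $Q$ forming $S_W$, and $\delta_Q(u,v)=d(u,v)$ for this path.

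\medskip
Each node stores $O(\log n)$ path hubs of length at most $8\lambda$, which proves the following.

\begin{theorem}\label{thm:labels}
Planar graphs with $n$ nodes and tree-length $\lambda$ admit exact distance labels of
\[
O\big(\sqrt\lambda\,\log^{11}(\lambda+2)\log n+\log^2n\big)
\]
bits.\qed
\end{theorem}

\section{An Application to Graphs with Short Faces}\label{sec:tri}

\subsection{Triangulations}

A bound of $O(\sqrt n)$ on the tree-length of plane triangulations follows from~\cite{CDN}. Here is a direct argument.

\begin{lemma}\label{lem:tl}
If all bounded faces of a plane graph are triangles, its tree-length is at most $2\sqrt n+1$.
\end{lemma}

\begin{proof}
Fix a root $z$ and a shortest-path tree from $z$. Let $x,y$ belong to one cluster at depth $r$, and put $\Delta=d(x,y)\le2r$. For $0\le j<\Delta/2$, let $x_j,y_j$ be their ancestors at depth $i=r-j\ge1$.

We claim that $x_j$ and $y_j$ are connected in the subgraph induced by the nodes of depth $i$. Let $K$ be the component of $x_j$ in this subgraph, and mark the edges joining $K$ to depth $i-1$. A triangle with a marked edge has its third node either at depth $i-1$ or in $K$, and so has exactly two marked edges. The bounded faces generate the cycle space. Hence every closed walk traverses marked edges an even number of times.

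Walk from $z$ to $x$ in the tree, then to $y$ through nodes of depth at least $r$, and then back to $z$ in the tree. This walk passes between depths $i-1$ and $i$ exactly twice, once entering $x_j$ and once leaving $y_j$. The first of these edges is marked, so the second is too. Thus $y_j\in K$, as claimed.

Since $d(x_j,y_j)\ge\Delta-2j$, there are at least $\Delta-2j$ nodes at depth $r-j$. Summing over $j$ gives $n\ge\Delta^2/4$, and the lemma follows from Fact~\ref{fact:cluster}.
\end{proof}

\begin{corollary}\label{cor:tri}
Plane graphs whose bounded faces are all triangles admit exact distance labels of $O(n^{1/4}\log^{12}n)$ bits.\qed
\end{corollary}

\subsection{Filling Longer Faces}

The following elementary construction works on any surface. We use it for both upper and lower bounds.

\begin{lemma}\label{lem:fill}
Let $f$ be a face of length $\ell\ge3$ which is an open disk, and let $1\le s\le\ell/3$ be an integer. By adding edges and $O(\ell^2/s)$ nodes inside $f$, one can divide $f$ into faces of length at most $4s$ without changing the distance between any two original nodes. If $s=1$, the new faces can be made triangles.
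\end{lemma}

\begin{proof}
Call the boundary walk of $f$ ring $0$, and index its positions by $0,\dots,\ell-1$. Inside $f$, draw $m=\lceil\ell/(4s)\rceil$ nested cycles of length $\ell$, called rings $1,\dots,m$ and indexed in the same way. Add a center node. For every index $i$ divisible by $s$, join the positions $i$ of consecutive rings by a path of length $s$, and join position $i$ of ring $m$ to the center. Inner nodes of these paths receive index $i$. If $s=1$, also join position $i$ of each ring $j<m$ to position $i+1$ (modulo $\ell$) of ring $j+1$. The graph remains simple, and the number of new nodes and the face lengths are as stated.

Consider a path of new edges between two positions of ring $0$, whose inner nodes are all new. If it visits the center, its length is at least $2ms\ge\ell/2$. Otherwise, each of its edges changes the index by at most one modulo $\ell$. In both cases, it can be replaced by a part of the boundary walk which is no longer.
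\end{proof}

\begin{corollary}\label{cor:faces}
Plane graphs whose bounded faces have length at most $F$ admit exact distance labels of $O((nF)^{1/4}\log^{12}n)$ bits.
\end{corollary}

\begin{proof}
The face lengths sum to $2|E|=O(n)$, so we may assume $F=O(n)$. Fill every bounded face using Lemma~\ref{lem:fill} with $s=1$. This adds $O(nF)$ nodes and preserves distances. Apply Corollary~\ref{cor:tri} to the new graph, and keep the labels of the original nodes.
\end{proof}

Coudert et al.~\cite{CDN} showed that if a graph has treewidth $t$, and its cycle space is generated by cycles of length at most $F$, then its tree-length is $O(Ft)$. Theorem~\ref{thm:labels} thus also improves the dependence on treewidth in the $O(t\log^2n)$ bound of~\cite{GPPR}.

\begin{corollary}\label{cor:tw}
Plane graphs of treewidth $t$ whose bounded faces have length at most $F$ admit exact distance labels of $O(\sqrt{Ft}\log^{12}n)$ bits.\qed
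\end{corollary}

\section{Matching Lower Bounds}\label{sec:lower}

We use the weighted grid and counting method of Gavoille et al.~\cite{GPPR}, and then fill the faces of the grid.

\begin{theorem}\label{thm:lower}
On plane graphs with at most $n$ nodes, every exact distance labeling scheme needs labels of:
\begin{enumerate}
\item[(i)] $\Omega(\sqrt\lambda)$ bits for graphs of tree-length at most $\lambda$, when $\lambda\le n^{2/3}$;
\item[(ii)] $\Omega((nF)^{1/4})$ bits for graphs whose faces all have length at most $F$, when $3\le F\le n^{1/3}$;
\item[(iii)] $\Omega(\sqrt t)$ bits for triangulations of treewidth at most $t$, when $3\le t\le\sqrt n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the grid with nodes $(i,j)$ for $0\le i,j\le k$, and choose bits $x_{ij}$ for $0\le i\le k$ and $0\le j<k$. Give each vertical edge, from $(i,j)$ to $(i+1,j)$, length $k$. Give the horizontal edge from $(i,j)$ to $(i,j+1)$ length $w_{ij}=k+1-i+x_{ij}$. Let $a_j=(0,j)$ and $b_i=(i,k)$. We claim that
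\begin{equation}\label{eq:grid}
d(a_j,b_i)=ik+\sum_{j'=j}^{k-1}w_{ij'}.
\end{equation}
The path which follows column $j$ and then row $i$ has this length. Consider any path from $a_j$ to $b_i$, and let $i+e$ be the largest row it visits. It uses at least $i+2e$ vertical edges. For each $j\le j'<k$, it also uses an edge between columns $j'$ and $j'+1$ in a row at most $i+e$. If $e=0$, this edge has length at least $w_{ij'}$. If $e\ge1$, it has length at least $w_{ij'}-(e+1)$. The total saving is then at most $k(e+1)\le2ek$, which the extra vertical edges cancel. This proves~\eqref{eq:grid}.

By~\eqref{eq:grid}, we have $w_{ij}=d(a_j,b_i)-d(a_{j+1},b_i)$. So the labels of at most $2(k+1)$ nodes determine all $k(k+1)$ bits. There are fewer than $2^{L+1}$ strings of length at most $L$. Hence, for some choice of the bits, some label has at least $k/2-1$ bits. The same conclusion holds for any family of graphs which realizes the distances~\eqref{eq:grid}.

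Replace each edge by a path of its length. The resulting unweighted plane graph has $O(k^3)$ nodes and diameter $O(k^2)$. Tree-length is at most diameter, so taking $k=\lfloor c\sqrt\lambda\rfloor$ for a small constant $c>0$ proves~(i).

This graph has $k^2$ bounded faces of length $O(k)$, and an outer face of length $O(k^2)$. The squares of the face lengths thus sum to $O(k^4)$. Apply Lemma~\ref{lem:fill} to every face longer than $F$, with $s=\max\{1,\lfloor F/4\rfloor\}$, using triangles if $s=1$. Distances are preserved, all faces now have length at most $F$, and there are $O(k^3+k^4/F)$ nodes. For $k=\lfloor c(nF)^{1/4}\rfloor$ and $F\le n^{1/3}$, this is at most $n$ if $c$ is small. This proves~(ii).

For $F=3$, the construction gives a triangulation with $O(k^4)$ nodes. Being planar, it has treewidth $O(k^2)$. Taking $k=\lfloor c\sqrt t\rfloor$ proves~(iii).
\end{proof}

\section{Generalizing to Surfaces}\label{sec:surf}

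We now let $G$ be cellularly embedded on a closed orientable surface of genus $g\ge1$. We combine path hubs with two standard tools for such graphs: lifting paths to the universal cover, as in~\cite{Kutz}, and finding a non-contractible cycle among the fundamental cycles of a shortest-path tree~\cite{Thomassen}.

\paragraph{Path hubs on a surface.}
Each node will store the planar labels of a few of its lifts.

\begin{lemma}\label{lem:lift}
For a shortest path $Q$ of length $k$ in $G$, the function $\delta_Q$ can be decoded from labels of $O\big(g(\sqrt k\log^{11}(k+2)+\log n)\big)$ bits.
\end{lemma}

\begin{proof}
The universal cover of the surface is the plane. Fix a lift $\tilde Q$ of $Q$. For each node $u$, take a shortest-path tree rooted at $u$. Let $A_u$ be the set of nodes $a\in Q$ whose tree path $P_{ua}$ from $u$ meets $Q$ only at $a$. Lift each $P_{ua}$ so that it ends on $\tilde Q$, and let $L_u$ be the set of starting points of these lifted paths.

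Let $H$ be the union of $\tilde Q$ and all the lifted paths. It is a connected planar graph with $O(n^3)$ nodes. Its distances are at least those of their projections in $G$, so $\tilde Q$ is a shortest path of $H$. For every $q\in Q$, some shortest path from $u$ to $q$ consists of a path $P_{ua}$ followed by a subpath of $Q$. Hence $d_G(u,q)=\min_{\tilde u\in L_u}d_H(\tilde u,\tilde q)$, and
\[
\delta_Q(u,v)=\min_{\tilde u\in L_u,\ \tilde v\in L_v}\delta_{\tilde Q}(\tilde u,\tilde v),
\]
where the right-hand side is computed in $H$. By Proposition~\ref{pro:hub}, it suffices to show that $m:=|L_u|$ is at most $4g$.

Assume $m\ge2$, so that $u\notin Q$. Choose one path $P_{ua}$ for each member of $L_u$. With their last nodes removed, these paths form a tree disjoint from $Q$. Contract this tree and $Q$ to one node each. The last edges of the paths become $m$ parallel edges drawn on the surface. No two of them bound a disk, because the corresponding closed walk would be contractible and the two lifts would start at the same point. Every face of this two-node graph which is a disk thus has length at least four, so there are at most $m/2$ such faces. All other faces have non-positive Euler characteristic. Euler's formula gives $2-2g\le2-m+m/2$, that is, $m\le4g$.
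\end{proof}

\paragraph{Reducing the genus.}
Albertson and Hutchinson~\cite{AH} showed that an $n$-node triangulation of an orientable surface of positive genus has a non-contractible cycle of length at most $\sqrt{2n}$.

\begin{theorem}\label{thm:surf}
For every fixed $g$, graphs cellularly embedded on the orientable surface of genus $g$ with faces of length at most $F$ admit exact distance labels of $O((nF)^{1/4}\log^{12}n)$ bits.
\end{theorem}

\begin{proof}
As in Corollary~\ref{cor:faces}, filling the faces reduces the claim to a bound of $O(n^{1/4}\log^{12}n)$ for triangulations. We use induction on $g$, starting from Corollary~\ref{cor:tri}.

For $g\ge1$, let $C$ be a non-contractible cycle of length at most $\sqrt{2n}$, and take a shortest-path tree rooted at a node of $C$. Each edge of $C$ defines a loop, formed by this edge and the tree paths to its ends. The product of these loops is homotopic to $C$, so one of them is non-contractible. Let $Q_1,Q_2$ be its two tree paths and $\gamma$ its simple cycle. The paths $Q_1,Q_2$ have length at most $|C|/2$ and contain all nodes of $\gamma$.

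Cut the surface along $\gamma$, attach a disk to each of the two boundaries, and fill both disks using Lemma~\ref{lem:fill} with $s=1$. This adds $O(|\gamma|^2)=O(n)$ nodes. Since $\gamma$ is non-contractible, the result $G'$ consists of one or two triangulations, each of genus less than $g$. Fix a copy $u'$ in $G'$ of each node $u$ of $G$. Cutting and filling do not decrease distances, and every path of $G$ which avoids $\gamma$ survives in $G'$. Therefore
\[
d_G(u,v)=\min\{\delta_{Q_1}(u,v),\ \delta_{Q_2}(u,v),\ d_{G'}(u',v')\},
\]
where the last term is infinite for nodes in different components. Node $u$ stores its labels for $Q_1$ and $Q_2$ from Lemma~\ref{lem:lift}, the component of $u'$, and the label of $u'$ given by induction.
\end{proof}

\section{Conclusion}\label{sec:concl}

Together with the general bounds of~\cite{AJ,RA}, Corollary~\ref{cor:faces} and Theorem~\ref{thm:lower} show that the optimal size of exact distance labels for plane graphs with faces of length at most $F$ is
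\[
\widetilde\Theta\big(\min\{(nF)^{1/4},\ n^{1/3}\}\big)
\]
for every $F\ge3$. In particular, the exponent for triangulations is $1/4$.

Our bounds leave a polylogarithmic gap. Most of it comes from Fact~\ref{fact:words}, and any improvement there carries over directly. We have not optimized the decoding time or the dependence on the genus. It would also be interesting to find the optimal label size for plane graphs with a growing number of long faces, all other faces being triangles.

\end{document}
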